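\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.72,0.76},marginratio={1:1}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lecx}{\le_{\textup{cx}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\tnu}{\widetilde{\nu}}
\DeclareMathOperator{\tr}{tr}

\title[Sample size and the convex order]{The number of samples needed to preserve the convex order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
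Given two probability measures $\mu$ and $\nu$ on $\R^d$ in the convex order, we determine how large two independent samples must be for their empirical measures to inherit this order. Suppose that the order is strict, that both measures are log-concave and that $\nu$ is comparable to a Gaussian law. We prove that a sharp transition occurs at the sample size $e^S$, where $S$ is the entropy of the martingale Schr\"odinger bridge between $\mu$ and $\nu$. Above this size, moving a small fraction of the points orders the samples. Below it, no fixed fraction of their mass admits a martingale coupling. No product structure is assumed. For arbitrary centred log-concave measures, we compute the error of the Wasserstein projection method of Alfonsi, Corbetta and Jourdain, up to an additive term which is dimension-free for exponential sample sizes. Last, we study when the recentred samples are ordered without moving any point. We give an optimal bound valid for every log-concave $\nu$, and the exact threshold for Gaussian laws.
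\end{abstract}

\maketitle

\section{Introduction}

Two probability measures $\mu,\nu$ on $\R^d$ with finite first moments are in the convex order, written $\mu\lecx\nu$, when $\int\phi\,d\mu\le\int\phi\,d\nu$ for every convex function $\phi$. By Strassen's theorem~\cite{St}, this happens exactly when the set $\Pi(\mu,\nu)$ of their couplings contains the law of a pair $(X,Y)$ with $\E[Y|X]=X$. We write $\Pi^M(\mu,\nu)$ for the set of these martingale couplings. Martingale Optimal Transport (MOT) is the optimization of an expected payoff over $\Pi^M(\mu,\nu)$. To turn it into a linear program, one would like to replace $\mu$ and $\nu$ by
$$\mu_n=\frac1n\sum_{i=1}^n\delta_{X_i}\quad\text{and}\quad\nu_n=\frac1n\sum_{j=1}^n\delta_{Y_j},$$
where the variables $X_i\sim\mu$ and $Y_j\sim\nu$ are all independent, or by the recentred empirical measures $\tmu_n$ and $\tnu_n$ of the points $X_i-\bar X$ and $Y_j-\bar Y$. Here a bar denotes a sample mean. These measures need not be ordered. Alfonsi, Corbetta and Jourdain~\cite{ACJ} restore the order by projecting $\mu_n$ for the quadratic Wasserstein distance $W_2$. This moves the points by
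\begin{equation}\label{defDn}
D_n=\min_{\alpha\lecx\nu_n}W_2(\mu_n,\alpha)=\min_P\Big(\frac1n\sum_{i=1}^n\Big|X_i-\sum_{j=1}^nP_{ij}Y_j\Big|^2\Big)^{1/2},
\end{equation}
where $P$ ranges over the doubly stochastic matrices. They turn to Monte Carlo sampling in the hope of escaping the curse of dimension, and they leave open whether, and from which sample size, one has $\tmu_n\lecx\tnu_n$.

Much is now known when $d$ is fixed and $n\to\infty$. Rates and limit theorems for $D_n$ are given in~\cite{ACJ,KKRW,Ru}, and a relaxed linear program is analysed in~\cite{GO}. The MOT value is continuous in the marginals when $d=1$~\cite{BP,Wi}. This fails for $d\ge2$~\cite{BJ}, but Mattesini and Wiesel~\cite{MW} recover continuity when there are martingale couplings whose densities are uniformly bounded above and below. These results do not tell at which sample size the convex order of a given high-dimensional pair becomes visible. We show that the answer is given by
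$$S(\mu,\nu)=\min_{\pi\in\Pi^M(\mu,\nu)}I(\pi),\qquad I(\pi)=H(\pi|\mu\otimes\nu),$$
where $H$ is the relative entropy, so that $I$ is the mutual information. The minimizer is the martingale Schr\"odinger bridge, introduced by Nutz and Wiesel~\cite{NW} and studied on $\R^d$ by Backhoff et al.~\cite{BBBL}.

Our main result is Theorem~\ref{thm_main}. Let $\mu$ and $\nu$ be log-concave, with $\nu$ comparable to a Gaussian law and larger than a slight dilation of $\mu$. If
$$\log n\ge(1+\eps)S(\mu,\nu)+C\log(2d),$$
then with high probability one obtains $\mu_n\lecx\nu_n$ by moving at most $\eps n$ of the points $X_i$. If
$$\log n\le(1-\eps)S(\mu,\nu)-C,$$
then the largest parts of $\mu_n$ and $\nu_n$ that are in the convex order have expected mass at most $\eps$. The constant $C$ does not depend on the dimension.

This is a coding theorem, with a strong converse, for Strassen's theorem. For tensor powers of fixed laws and additive costs, the link between exponentially large samples and mutual information goes back to Shannon~\cite{Sh}; see~\cite{SLY,BWO} and \cite[Lemma~1]{LiuJ} for transport versions. A related threshold for the convex hull of a single sample was found by Dyer, F\"uredi and McDiarmid~\cite{DFM} and studied for log-concave laws in~\cite{BGP}. Two difficulties arise here. Without a product structure, no law of large numbers relates the entropy of a coupling to the size of its density. Moreover, the martingale constraint must hold exactly, whereas coding arguments only give it approximately. We solve the first difficulty in Lemmas~\ref{lem_equal} and~\ref{lem_flat}. For the second, Proposition~\ref{prop_corr} shows that a martingale defect of size $\delta$ can be removed at an entropy cost $O(1+\delta^2)$, in any dimension.

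In Section~\ref{sec_proj}, we consider arbitrary centred log-concave measures, ordered or not. We prove that the method of~\cite{ACJ} computes, up to a small error, a projection of $\mu$ under the constraint $I(\pi)\le\log n$. For MOT, this means that below $e^{S(\mu,\nu)}$ samples even the payoff $|y-x|^2$, whose price is the same in all models, is mispriced (Remark~\ref{rem_mot}). Section~\ref{sec_exact} deals with the event $\tmu_n\lecx\tnu_n$ itself. When $\nu$ is log-concave and the order is strict, it holds almost surely for large $n$, and we bound the required sample size optimally. For Gaussian laws we compute its threshold, which is larger than $e^{S(\mu,\nu)}$.

\section{The critical sample size}\label{sec_main}

\subsection{Notation and main result}

From now on, $\mu$ and $\nu$ are centred and have finite second moments, $\nu$ has a log-concave density, and $n\ge2$. We denote by $\gamma$ the standard Gaussian law, by $\sigma_\mu^2$ the largest eigenvalue of the covariance matrix of $\mu$, and by $\mu^\lambda$ the image of $\mu$ by $x\mapsto\lambda x$. The family $(\mu^\lambda)_{\lambda\ge0}$ increases in the convex order. For a Markov kernel $K$, we set $\mu K=\int K_x\,\mu(dx)$ and $m_K(x)=\int y\,K_x(dy)$. A coupling $\pi\in\Pi(\mu,\nu)$ is identified with its kernel, so that $I(\pi)=\int H(\pi_x|\nu)\mu(dx)$. Statements about kernels hold up to null sets. The norm of $L^2(\mu;\R^d)$ is $\|\cdot\|$. The letters $C,c$ stand for positive constants that may change from line to line; they are universal unless we say otherwise.

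Since the marginals are fixed, $\pi\mapsto\int f(x)g(y)\,d\pi$ is continuous on the weakly compact set $\Pi(\mu,\nu)$ whenever $f\in L^p(\mu)$ and $g\in L^q(\nu)$ with $1/p+1/q=1$.

We use two facts about a log-concave law $\alpha$. The first is Borell's inequality~\cite{Bo}: for $Y\sim\alpha$ and any seminorm $N$,
\begin{equation}\label{borell}
\P\big(N(Y)>u\,\E[N(Y)^2]^{1/2}\big)\le Ce^{-cu},\qquad u\ge0.
\end{equation}
The second is that, for every probability density $f$ with respect to $\alpha$,
\begin{equation}\label{tvar}
W_2^2(f\alpha,\alpha)\le C\sigma_\alpha^2\int(f-1)^2d\alpha.
\end{equation}
Indeed, this holds with the Poincar\'e constant of $\alpha$ in place of $\sigma_\alpha^2$ by~\cite{LiuY} (see~\cite{Jo} for $d=1$; a Gaussian convolution reduces to smooth densities). That constant is at most $C\sigma_\alpha^2$ by the recent solution of the Kannan--Lov\'asz--Simonovits conjecture, see~\cite[Theorem~1.1]{BKL}.

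For $\kappa\ge1$, our comparison with a Gaussian law is the assumption
\begin{equation}\label{Ak}
\gamma\lecx\nu\qquad\text{and}\qquad W_2^2(\beta,\nu)\le2\kappa H(\beta|\nu)\ \text{ for every probability measure }\beta.\tag{$A_\kappa$}
\end{equation}
It implies $\sigma_\nu^2\le\kappa$. To measure how much of the samples is ordered, we set
$$O_n=\max\big\{\alpha(\R^d):\ 0\le\alpha\le\mu_n,\ 0\le\beta\le\nu_n,\ \alpha\lecx\beta\big\}.$$
By Strassen's theorem, $O_n$ is the maximum of $\frac1n\sum_{i,j}P_{ij}$ over the doubly substochastic matrices such that $\sum_jP_{ij}(Y_j-X_i)=0$ for all $i$.

\begin{theorem}\label{thm_main}
Let $\kappa\ge1$ and $\tau,\eps\in(0,1)$. There is a constant $C=C(\kappa,\tau,\eps)$ with the following property. Let $d\ge1$, let $\nu$ be log-concave and satisfy \eqref{Ak}, and let $\mu\ne\delta_0$ be log-concave with $\mu^{1+\tau}\lecx\nu$. Then $S=S(\mu,\nu)$ is finite, and:
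\begin{enumerate}
\item If $\log n\ge(1+\eps)S+C\log(2d)$, then with probability at least $1-n^{-1/4}$ there are points $X'_i$, equal to $X_i$ for all but at most $\eps n$ indices, such that $\frac1n\sum_i\delta_{X'_i}\lecx\nu_n$. In particular, $O_n\ge1-\eps$ on this event.
\item If $\log n\le(1-\eps)S-C$, then $\E[O_n]\le\eps$.
\end{enumerate}
\end{theorem}

The proof also shows that $\frac1{2\kappa}\int|x|^2d\mu\le S\le C(1+\int|x|^2d\mu)$, so $S$ is typically of order $d$. A term of order $\log d$ is needed in (1), since $O_n=0$ almost surely when $n\le d$ and $\mu$ has a density.

\begin{remark}
The quantities $S$ and $O_n$ are invariant under invertible linear maps, so \eqref{Ak} is only needed in some system of coordinates. All nondegenerate Gaussian laws are thus covered, with $\kappa=1$. So are the densities $e^{-V}$ with $\kappa^{-1}I_d\preceq\nabla^2V\preceq I_d$, by Lemma~\ref{lem_cond} below. By the logarithmic Sobolev inequality of~\cite{OA} and by~\cite{OV}, \eqref{Ak} even holds with $\kappa=C\lambda^2$ for every log-concave $\nu$ such that $\gamma\lecx\nu\lecx\gamma^\lambda$. We do not use this last fact.
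\end{remark}

We prove the theorem in Section~\ref{sec_proof}, after four preparatory results.

\subsection{From the entropy of a coupling to the order of the samples}

The three lemmas of this subsection do not use \eqref{Ak}. The first one turns a bound on the mean of $H(\pi_x|\nu)$ into a bound for every $x$.

\begin{lemma}\label{lem_equal}
Let $\mu$ be log-concave and let $\pi\in\Pi(\mu,\nu)$ satisfy $I(\pi)<\infty$. There is a kernel $K$ such that $\mu K=\nu$, $H(K_x|\nu)\le I(\pi)$ for all $x$, and $\|m_K-\id\|\le\|m_\pi-\id\|+C\sigma_\mu$.
\end{lemma}

\begin{proof}
The function $s(x)=H(\pi_x|\nu)-I(\pi)$ has mean zero under $\mu$. We claim that there is a pair $(X,X')$ with both marginals equal to $\mu$ such that
\begin{equation}\label{short}
\E|X-X'|^2\le C\sigma_\mu^2
\end{equation}
and $\E[s(X')|X]=0$. The kernel $K_x=\E[\pi_{X'}|X=x]$ then has the required properties, by convexity of the entropy and Jensen's inequality.

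We may suppose that $s\ne0$. Then $\mu$ is not a Dirac mass, hence has no atom. As the law of $(X,X')$ varies subject to \eqref{short}, the functions $\E[s(X')|X=\cdot]$ form a convex and weakly compact subset of $L^1(\mu)$. By the Hahn--Banach theorem, this set contains $0$ provided that, for each bounded function $g$, some such pair satisfies $\E[g(X)s(X')]\le0$.

Let $B=\{s\le0\}$ and $p=\mu(B)\in(0,1)$. Choose a set $A$ with $\mu(A)=p$ and a number $b$ such that $g\ge b$ on $A$ and $g\le b$ on $A^c$. With probability $p$, let $(X,X')$ be an optimal coupling of $\mu(\cdot|A)$ and $\mu(\cdot|B)$. With probability $1-p$, let it be an optimal coupling of $\mu(\cdot|A^c)$ and $\mu(\cdot|B^c)$. By \eqref{tvar} and the triangle inequality,
$$\E|X-X'|^2\le C\sigma_\mu^2\Big(p\,\frac{1-p}p+(1-p)\frac p{1-p}\Big)=C\sigma_\mu^2.$$
Since $(g(X)-b)s(X')\le0$ and $\E[s(X')]=0$, we have $\E[g(X)s(X')]\le0$.
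\end{proof}

The second lemma turns a bound on the entropy into a bound on the density, while keeping the second marginal. For a single linear function, the quantile argument below is close to the comparison of the Cram\'er transform with the half-space depth in~\cite{BC}.

\begin{lemma}\label{lem_flat}
Let $\alpha$ be a probability measure and $K$ a kernel such that $\alpha K\lecx\nu$. Let $r>0$, $\eps\in(0,1)$, and suppose that $H(K_x|\nu)\le r$ for $x$ in a Borel set $A$. There is $\pi\in\Pi(\alpha,\nu)$ such that $m_\pi=(1-\eps)m_K$ and
$$\pi_x\le\frac{6(r+1)e^r}{\eps}\,\nu\qquad\text{for }x\in A.$$
\end{lemma}

\begin{proof}
Let $s>1$ solve $s-1-\log s=r$. Then $s\le2(r+1)$ and $e^s\le6(r+1)e^r$.

Let $\phi$ be convex and Lipschitz. For $t>0$, set $q(t)=\inf\{u:\nu(\phi\le u)\ge e^{-t}\}$. The function $u\mapsto\nu(\phi\le u)$ is log-concave by the Pr\'ekopa--Leindler inequality, so $q$ is convex and nonincreasing. Hence there is $b\ge0$ such that $q(t)\ge q(s)-b(t-s)$ for all $t>0$. Under $\nu$, the function $\phi$ has the law of $q(E)$, where $E$ is a standard exponential variable. If $b>0$, the variational formula for the entropy gives, for $\theta=1-1/s$ and $x\in A$,
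$$\frac\theta b\int(q(s)-\phi)\,dK_x\le r+\log\E\big[e^{\theta(E-s)}\big]=r-(s-1)+\log s=0.$$
If $b=0$, then $\phi\ge q(s)$ $\nu$-a.e. In both cases, $\int\phi\,dK_x\ge q(s)$. The probability measure $\nu(\cdot\,|\,\phi\le q(s))$ is therefore bounded by $e^s\nu$ and gives $\phi$ an integral no larger than $K_x$ does.

Let $\mathcal K$ be the set of kernels $K'$ such that $K'_x\le e^s\nu$ on $A$ and $K'_x=K_x$ on $A^c$. Their densities on $A\times\R^d$ form a convex and weak* compact subset of $L^\infty(\alpha\otimes\nu)$. Let $g$ be convex and Lipschitz and let $h:\R^d\to\R^d$ be bounded and Borel. Applying the above construction, which is measurable in $x$, to $\phi(y)=g(y)+h(x)\cdot y$, we get
$$\min_{K'\in\mathcal K}\iint\big(g(y)+h(x)\cdot y\big)(K'_x-K_x)(dy)\,\alpha(dx)\le0.$$
By the minimax theorem, a single $K'\in\mathcal K$ makes this integral nonpositive for all $(g,h)$. Lipschitz convex functions determine the convex order, so $m_{K'}=m_K$ and $\alpha K'\lecx\alpha K\lecx\nu$.

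Set $K''_x=(1-\eps)K'_x+\eps\nu$ and $\beta=\alpha K''$. Then $\beta\lecx\nu$ and $\beta\ge\eps\nu$, so that $K''_x\le\eps^{-1}e^s\beta$ on $A$. We conclude by taking $\pi_x=K''_xL$, where $L$ is a martingale kernel with $\beta L=\nu$.
\end{proof}

The third lemma builds an exact martingale coupling of the samples from a bounded density.

\begin{lemma}\label{lem_sample}
There are universal constants $C_1,C_2$ with the following property. Suppose that the covariance matrix of $\nu$ is $I_d$. Let $\eps\in(0,1)$, $M\ge1$, $\varrho=\eps/(100\,C_1\sqrt d\log n)$ and
\begin{equation}\label{nlarge}
n\ge C_2\,M\,d^4(\log n)^5\eps^{-2}.
\end{equation}
Let the $X_i$ have an arbitrary law $\alpha$, let $A$ be a Borel set, and let $k:A\times\R^d\to[0,M]$ be a Borel function such that
$$\Big|\int k(x,y)\nu(dy)-1\Big|\le\varrho\quad\text{for }x\in A,\qquad\int_Ak(x,y)\alpha(dx)\le1+\frac\eps2\quad\text{for }\nu\text{-a.e. }y.$$
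Set $m(x)=\int y\,k(x,y)\nu(dy)$. Outside an event of probability at most $n^{-2}$, the following holds. If all the $X_i$ belong to $A$, then for all points $z_i$ such that $|z_i-m(X_i)|\le\varrho$,
$$\frac1n\sum_{i=1}^n\delta_{(1-\eps)(z_i-\bar z)}\lecx\tnu_n.$$
\end{lemma}

For a general covariance matrix, we apply the lemma after a linear change of variables. This only changes the norm in the condition on $z_i$.

\begin{proof}
Let $R=C_1\sqrt d\log n$, so that $\varrho=\eps/(100R)$. By \eqref{borell} and $n\ge d$, we can choose $C_1$ such that $R\ge1$ and $\int_{|y|>R}(1+|y|^2)\,d\nu\le n^{-4}$. Set
$$w_{ij}=k(X_i,Y_j)1_A(X_i),\qquad a_i=\frac1n\sum_jw_{ij},\qquad b_j=\frac1n\sum_iw_{ij}.$$
We apply Bernstein's inequality to $a_i$ and to the coordinates of $\frac1n\sum_jw_{ij}Y_j$ given $X_i$, to $b_j$ given $Y_j$, and to the entries of $\bar Y$ and $\frac1n\sum_jY_jY_j^\top$. In the averages over $j$, we first discard the terms with $|Y_j|>R$. This changes the expectations by at most $Mn^{-4}\le\varrho/(2d)$, and with probability at least $1-n^{-3}$ no term is discarded. The summands are then bounded by $MR^2$ and have variance at most $2MR^2$. A deviation of size $\varrho/(2d)$ thus has probability at most $2\exp(-cn\varrho^2/(d^2MR^2))$, which is less than $n^{-6}$ if $C_2$ is large. There are at most $5n^2$ averages.

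Set $\widetilde Y_j=Y_j-\bar Y$, $\Gamma=\frac1n\sum_j\widetilde Y_j\widetilde Y_j^\top$ and $u_i=\frac1n\sum_jw_{ij}\widetilde Y_j$. Outside an event of probability $n^{-2}$, if all the $X_i$ are in $A$, we obtain for all $i,j$
$$|a_i-1|\le2\varrho,\quad b_j\le1+\frac\eps2+\varrho,\quad|u_i-m(X_i)|\le3\varrho,\quad|\widetilde Y_j|\le2R,\quad\Gamma\succeq\tfrac12I_d.$$
Let $e_i=(z_i-\bar z)-(u_i-\bar u)$, so that $|e_i|\le8\varrho$ and $\sum_ie_i=0$. Define
$$P_{ij}=\frac1n\Big[1+(1-\eps)\big(w_{ij}-a_i-b_j+\bar a+e_i\cdot\Gamma^{-1}\widetilde Y_j\big)\Big].$$
All the row and column sums of $P$ equal $1$. The factor multiplying $1-\eps$ is at least $-1-\eps/2-5\varrho-32\varrho R\ge-1-\eps$, so $P_{ij}\ge0$. Since $\frac1n\sum_jb_j\widetilde Y_j=\bar u$, we have
$$\sum_jP_{ij}\widetilde Y_j=(1-\eps)(u_i-\bar u+e_i)=(1-\eps)(z_i-\bar z).$$
Jensen's inequality gives the claim.
\end{proof}

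\subsection{Restoring the martingale property}

Lemma~\ref{lem_equal} creates a martingale defect of order one. This is small compared with $\sqrt d$, but the defect may lie in a few directions, in which it is as large as the measures themselves. The next result removes it.

\begin{proposition}\label{prop_corr}
Suppose that $\nu$ satisfies \eqref{Ak} and that $\mu\lecx\nu$. Let $\pi\in\Pi(\mu,\nu)$ satisfy $I(\pi)<\infty$, and set $\delta=\|m_\pi-\id\|$. For each $\eps\in(0,1)$, there is $\pi'\in\Pi(\mu,\nu)$ such that $m_{\pi'}=(1-\eps)\id$ and
\begin{equation}\label{excess}
\Phi(\pi'):=\int\big(H(\pi'_x|\nu)-H(\pi_x|\nu)\big)^+\mu(dx)\le2+2e^{64\kappa/\eps^2}\delta^2.
\end{equation}
In particular, $S(\mu^{1-\eps},\nu)\le I(\pi)+2+2e^{64\kappa/\eps^2}\delta^2$.
\end{proposition}

The proof is by duality. We split a test function into a coarse part and a fine part by observing it in Gaussian noise. An arbitrary martingale coupling is used for the coarse part, and $\pi$ for the fine part. Gluing them causes a loss, and a pigeonhole argument provides a noise level at which this loss is small.

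\begin{proof}
If $\delta=0$, take $\pi'=(1-\eps)\pi+\eps\mu\otimes\nu$. Otherwise, set $\ell=64\kappa/\eps^2$ and $r=e^\ell\delta^2$. The functional
$$\Phi(\pi')=\sup_A\int_A\big(H(\pi'_x|\nu)-H(\pi_x|\nu)\big)\mu(dx)$$
is convex and lower semicontinuous on $\Pi(\mu,\nu)$. Indeed, $\int_AH(\pi'_x|\nu)\mu(dx)$ is the relative entropy of the restriction of $\pi'$ to $A\times\R^d$, and this restriction depends continuously on $\pi'$. The set $\{m_{\pi'}:\Phi(\pi')\le2+2r\}$ is therefore convex and weakly compact in $L^2(\mu;\R^d)$. By the Hahn--Banach theorem, it suffices to prove that for each $h\in L^2(\mu;\R^d)$,
\begin{equation}\label{dual}
\sup_{\Phi(\pi')\le2+2r}\int h\cdot m_{\pi'}\,d\mu\ge(1-\eps)\E[\xi\cdot X],\qquad\text{where }X\sim\mu,\ \xi=h(X).
\end{equation}
Both sides vanish if $\xi$ is constant, so we exclude this case.

\emph{Step 1: choice of the noise level.} Let $G\sim\gamma$ be independent of $X$. For $s\ge0$, set
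$$Z_s=s\xi+G,\qquad e(s)=\E\big|\xi-\E[\xi|Z_s]\big|^2,\qquad J(s)=I(\xi;Z_s)=\int_0^su\,e(u)\,du.$$
The last equality is the formula of Guo, Shamai and Verd\'u~\cite{GSV}. Let
$$w=\sup\{\E[\xi\cdot G']:\ G'\sim\gamma,\ I(\xi;G')\le r\}.$$
By Lemma~\ref{lem_area}, $\int_0^se\le2w$ as long as $J(s)\le r$. Thus $w>0$, and $J(s)\le2sw$ for these values of $s$. Since $J$ is continuous, it follows that $J(s_0)\le r$ for $s_0=r/(2w)$. As $\int_0^{s_0}se(s)\frac{ds}s\le2w$, there is $s\in[e^{-\ell}s_0,s_0]$ such that $se(s)\le2w/\ell$. For this $s$,
\begin{equation}\label{level}
J(s)\le r,\qquad e(s)J(s)\le\frac{4w^2}\ell,\qquad e(s)\delta^2\le\frac{4w^2}\ell.
\end{equation}
We write $Z=Z_s$ and $\widehat\xi=\E[\xi|Z]$, and note that $I(X;Z)=J(s)$.

\emph{Step 2: gluing.} Let $(X,Y^0)$ be any martingale coupling of $\mu$ and $\nu$, and let $(X,Y^1)\sim\pi$, with $Y^0,Y^1,Z$ conditionally independent given $X$. We draw $Y$ from $(Z,Y^1)$ and independent randomness, using a measurably chosen $W_2$-optimal plan from the conditional law $\Law(Y^1|Z)$ to $\Law(Y^0|Z)$. Then $(Z,Y)$ has the law of $(Z,Y^0)$, and $\widehat\pi=\Law(X,Y)$ belongs to $\Pi(\mu,\nu)$. By \eqref{Ak} and the data processing inequality,
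$$\big(\E|Y-Y^1|^2\big)^{1/2}\le\sqrt{2\kappa I(Z;Y^0)}+\sqrt{2\kappa I(Z;Y^1)}\le\sqrt{8\kappa J(s)}.$$
We have $\E[\widehat\xi\cdot Y]=\E[\widehat\xi\cdot Y^0]=\E[\widehat\xi\cdot X]$ and $\E[Y^1|X,Z]=m_\pi(X)$. With \eqref{level}, this gives
\begin{align}
\E[\xi\cdot(X-Y)]&=\E\big[(\xi-\widehat\xi)\cdot(X-m_\pi(X)+Y^1-Y)\big]\notag\\
&\le\sqrt{e(s)}\,\big(\delta+\sqrt{8\kappa J(s)}\big)\le\frac{2w(1+\sqrt{8\kappa})}{\sqrt\ell}\le\eps w.\label{loss}
\end{align}

\emph{Step 3: entropy of the glued coupling.} Let $\zeta$ be the law of $Z$. For $k=0,1$, let $i_k$ be the logarithm of the density of $\Law(Z,Y^k)$ with respect to $\zeta\otimes\nu$. We denote conditioning on $X=x$ by a subscript $x$. The kernel leading from $(Z,Y^1)$ to $(Z,Y)$ does not depend on $x$, so the data processing inequality yields
\begin{align*}
H(\widehat\pi_x|\nu)&\le H\big(\Law_x(Z,Y)|\zeta\otimes\nu\big)=H\big(\Law_x(Z,Y)|\Law(Z,Y)\big)+\E_x[i_0(Z,Y)]\\
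&\le H\big(\Law_x(Z,Y^1)|\Law(Z,Y^1)\big)+\E_x[i_0(Z,Y)]\\
&=H(\pi_x|\nu)+H(\Law_x(Z)|\zeta)+\E_x[i_0(Z,Y)-i_1(Z,Y^1)].
\end{align*}
Since $u\log u\ge-1$, we have $\E[i_k(Z,Y^k)^-]\le1$, and hence $\E[i_k(Z,Y^k)^+]\le J(s)+1$. This justifies the equalities above, and shows that $\Phi(\widehat\pi)\le2J(s)+2\le2r+2$.

\emph{Step 4: compensation of the loss.} Let $G'$ be as in the definition of $w$, and conditionally independent of $X$ given $\xi$. Draw $Y'$ from $G'$ with a martingale kernel from $\gamma$ to $\nu$. Then $\pi''=\Law(X,Y')$ satisfies $\Phi(\pi'')\le I(\pi'')\le r$ and $\E[\xi\cdot Y']=\E[\xi\cdot G']$. The mixture $\pi'=(1-\eps)\widehat\pi+\eps\pi''$ satisfies $\Phi(\pi')\le2+2r$ and, by \eqref{loss},
$$\int h\cdot m_{\pi'}\,d\mu\ge(1-\eps)\E[\xi\cdot X]-\eps w+\eps\E[\xi\cdot G'].$$
Taking the supremum over $G'$ proves \eqref{dual}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}}\label{sec_proof}

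In this subsection, constants may depend on $\kappa,\tau,\eps$. Note that $\sigma_\mu^2\le\sigma_\nu^2\le\kappa$. For $\lambda\in[0,1+\tau]$, set
$$f(\lambda)=S(\mu^\lambda,\nu)=\min\{I(\pi):\pi\in\Pi(\mu,\nu),\ m_\pi=\lambda\,\id\}.$$
This function is convex, nonnegative and vanishes at $0$, so it is nondecreasing. Proposition~\ref{prop_corr}, applied to the product coupling of $\mu^{1+\tau}$ and $\nu$, gives $f(1+\tau/2)\le C(1+\int|x|^2d\mu)$. For a martingale coupling $\pi$, we have $|x|^2\le W_2^2(\pi_x,\nu)\le2\kappa H(\pi_x|\nu)$, whence
\begin{equation}\label{Slower}
\int|x|^2d\mu\le2\kappa S.
\end{equation}
Thus $f(1+\tau/2)\le C(1+S)$. By convexity, $|f(\lambda)-S|\le C|\lambda-1|(1+S)$ when $|\lambda-1|\le\tau/2$. We can therefore fix $\eta=\eta(\kappa,\tau,\eps)\in(0,1)$ such that $\lambda:=(1-\eta)^{-3}\le1+\tau/2$ and
\begin{equation}\label{fcont}
f(\lambda)\le(1+\eps/2)S+1,\qquad f(1-\eta)\ge(1-\eps/2)S-1.
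\end{equation}

\emph{Proof of (1).} We apply Lemma~\ref{lem_equal} to the martingale Schr\"odinger bridge between $\mu^\lambda$ and $\nu$, and then Proposition~\ref{prop_corr} with parameter $\eta$. After rescaling the first variable, we get a kernel $K$ such that
$$\mu K=\nu,\qquad m_K(x)=(1-\eta)^{-2}x,\qquad\int\big(H(K_x|\nu)-f(\lambda)\big)^+\mu(dx)\le C.$$
Since $\mu$ has no atom, Markov's inequality provides a set $B$ with $\mu(B)=\eps/2$ outside which $H(K_x|\nu)\le f(\lambda)+C$. For $x\in B$, we replace $K_x$ by $\mu(\cdot|B)K$, which is at most $(2/\eps)\nu$. This keeps $\mu K=\nu$, and the entropy bound now holds everywhere. Lemma~\ref{lem_flat} with parameter $\eta$ yields $\pi\in\Pi(\mu,\nu)$ such that $m_\pi(x)=x/(1-\eta)$ for $x\notin B$, and whose density is bounded by
$$M=C(1+S)e^{(1+\eps/2)S}\le Ce^{(1+2\eps/3)S}\le Cn^{1-\eps/6}.$$
By assumption, $n$ exceeds a power of $2d$ that we may choose as large as we wish. Hence \eqref{nlarge} holds with parameter $\eta$, and Lemma~\ref{lem_sample} applies to this density with $A=\R^d$.

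Let $N$ be the number of indices with $X_i\in B$, let $\bar m=\frac1n\sum_im_\pi(X_i)$, and set
$$z_i=m_\pi(X_i)+v1_B(X_i),\qquad v=\frac nN\Big(\frac{\bar Y}{1-\eta}-\bar m\Big).$$
In coordinates where $\nu$ has covariance $I_d$, both $\E|\bar Y|^2$ and $\E|\bar m|^2$ are at most $d/n$. By Chebyshev's inequality, with probability at least $1-Cd/\sqrt n$ we have $\eps n/4\le N\le\eps n$ and $|v|\le n^{-1/4}\le\varrho$. Since $(1-\eta)\bar z=\bar Y$, Lemma~\ref{lem_sample} shows that the empirical measure of the points $X'_i=(1-\eta)z_i$ is dominated by $\nu_n$. These points coincide with $X_i$ when $X_i\notin B$. The probability of failure is at most $Cd/\sqrt n+n^{-2}\le n^{-1/4}$.

\emph{Proof of (2).} We use transport inequalities to pass from a part of the mass to the whole, as in Marton's approach to strong converses~\cite{Ma}. Suppose that $p=\E[O_n]>\eps$. Let $P$ be a measurably chosen optimal matrix in the definition of $O_n$, and set
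$$\bar\pi=\frac1p\,\E\Big[\frac1n\sum_{i,j}P_{ij}\,\delta_{(X_i,Y_j)}\Big].$$
This is a martingale coupling of two probability measures $\alpha\le\mu/p$ and $\beta\le\nu/p$. Since $P_{ij}\le1$, we have $\bar\pi\le(n/p)\mu\otimes\nu$. Therefore $H(\bar\pi|\alpha\otimes\beta)\le H(\bar\pi|\mu\otimes\nu)\le\log(n/\eps)$.

Consider a Markov chain $X,X',Y',Y$ in which $(X,X')$ is optimal for $W_2(\mu,\alpha)$, $(X',Y')\sim\bar\pi$, and $(Y',Y)$ is optimal for $W_2(\beta,\nu)$. The law $\pi$ of $(X,Y)$ satisfies $I(\pi)\le\log(n/\eps)$. Since $\E[Y'|X]=\E[X'|X]$, inequality \eqref{tvar} gives
$$\|m_\pi-\id\|\le W_2(\mu,\alpha)+W_2(\beta,\nu)\le C.$$
By Proposition~\ref{prop_corr} and \eqref{fcont}, we get $(1-\eps/2)S-1\le f(1-\eta)\le\log n+C$. This contradicts the assumption of (2) when the constant there is large enough.\qed

\section{Wasserstein projection of the samples in high dimension}\label{sec_proj}

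In this section, we assume neither \eqref{Ak} nor $\mu\lecx\nu$. For $r\ge0$, the set $\mathcal B_r=\{m_\pi:\pi\in\Pi(\mu,\nu),\ I(\pi)\le r\}$ is convex and weakly compact in $L^2(\mu;\R^d)$. Let $m_r$ be the projection of $\id$ on $\mathcal B_r$, and set
$$D(r)=\|\id-m_r\|=\min\Big\{\big(\E|X-\E[Y|X]|^2\big)^{1/2}:\ X\sim\mu,\ Y\sim\nu,\ I(X;Y)\le r\Big\}.$$
Thus $D(r)=0$ if and only if $r\ge S(\mu,\nu)$. Let $X_i^\star=\sum_jP_{ij}Y_j$, with $P$ optimal in \eqref{defDn}, be the points computed by the method of~\cite{ACJ}.

\begin{theorem}\label{thm_proj}
Let $\mu$ and $\nu$ be centred and log-concave, and set $\sigma=\max(\sigma_\mu,\sigma_\nu)$. For all $d\ge1$ and $n\ge2$,
$$0\le\E[D_n^2]^{1/2}-D(\log n)\le C\sigma\Big(1+\sqrt{\frac dn}+\min\Big(1,\frac{\sqrt d}{\log n}\Big)\log(2d)\Big),$$
where $C$ is universal. Moreover,
\begin{equation}\label{points}
\E\Big[\frac1n\sum_{i=1}^n|X_i^\star-m_{\log n}(X_i)|^2\Big]\le\E[D_n^2]-D(\log n)^2.
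\end{equation}
\end{theorem}

The natural scale of $D_n$ is $\sigma\sqrt d$. The error is $O(\sigma\log(2d))$ as soon as $n\ge d$, and $O(\sigma)$ as soon as $\log n\ge\sqrt d\log(2d)$. In the latter case, the right-hand side of \eqref{points} is $O(\sigma^2\sqrt d)$, against a natural scale $\sigma^2d$. So the theorem also locates the projected points.

\begin{proof}
Let $t=\log n$ and choose an optimal matrix $P$ measurably. Given the samples, draw a pair of indices $(i,j)$ with probability $P_{ij}/n$, and set $(X,X^\star,Y)=(X_i,X_i^\star,Y_j)$. The law $\pi$ of $(X,Y)$ belongs to $\Pi(\mu,\nu)$ and is at most $n\,\mu\otimes\nu$. Hence $m_\pi\in\mathcal B_t$. Since $m_\pi(X)=\E[X^\star|X]$,
$$\E[D_n^2]=\E|X-X^\star|^2=D(t)^2+\E|m_t(X)-X^\star|^2+2\int(\id-m_t)\cdot(m_t-m_\pi)\,d\mu.$$
The last term is nonnegative because $m_t$ is a projection. This proves \eqref{points} and the lower bound.

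For the upper bound, Lemma~\ref{lem_equal} gives a kernel $K$ with $\mu K=\nu$, $H(K_x|\nu)\le t$ and $\|m_K-\id\|\le D(t)+C\sigma$. Jensen's inequality gives $\|m_K\|\le\sigma\sqrt d$. By \eqref{borell} and the variational formula for the entropy applied to linear functions, we also have $|m_K|\le C\sigma t$. Set
$$\eps=\frac1{2\sqrt d},\qquad u=C_3\log\big(2d(2+t)\big),\qquad\theta=(1-\eps)^2\Big(1-\frac ut\Big)^+,$$
where $C_3$ is a large universal constant, and let $\bar m=\frac1n\sum_im_K(X_i)$.

We claim that, outside an event $F$ of probability at most $n^{-2}$, the empirical measure of the points $\bar Y+\theta(m_K(X_i)-\bar m)$ is dominated by $\nu_n$. This is clear if $u\ge t$. Otherwise, the kernel $(1-u/t)K_x+(u/t)\nu$ has entropy at most $t-u$. Lemma~\ref{lem_flat} turns it into a coupling with density at most $6(t+1)ne^{-u}/\eps$. This bound satisfies \eqref{nlarge} if $C_3$ is large, so Lemma~\ref{lem_sample} proves the claim.

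On $F$, we use $\delta_{\bar Y}\lecx\nu_n$ instead. In all cases,
$$D_n\le\Big(\frac1n\sum_i|X_i-\theta m_K(X_i)|^2\Big)^{1/2}+|\bar Y|+|\bar m|+C\sigma t1_F.$$
Since $1-\theta\le2\eps+u/t$, Minkowski's inequality gives
$$\E[D_n^2]^{1/2}\le D(t)+C\sigma\Big(1+\sqrt{d/n}+u\min(1,\sqrt d/t)\Big).$$
To conclude, observe that $u\le C\log(2d)$ if $t\le d$, and that $u\sqrt d/t\le C$ if $t>d$.
\end{proof}

\begin{corollary}\label{cor_proj}
Under the assumptions of Theorem~\ref{thm_main}, and with constants depending only on $\kappa,\tau,\eps$:
\begin{enumerate}
\item if $n\ge\max(e^S,d)$, then $\E[D_n^2]\le C\log^2(2d)$;
\item if $\log n\le(1-\eps)S-C$, then $\E[D_n^2]\ge c\int|x|^2d\mu$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case, $D(\log n)=0$. In the second, Proposition~\ref{prop_corr} and \eqref{fcont} give $(1-\eps/2)S-1\le\log n+2+CD(\log n)^2$. Hence $D(\log n)^2\ge cS$, and we conclude with \eqref{Slower}.
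\end{proof}

\begin{remark}\label{rem_mot}
The MOT value for the payoff $|y-x|^2$ is $v=\int|y|^2d\nu-\int|x|^2d\mu$. After sampling and projecting, it becomes $v_n=\frac1n\sum_j|Y_j-\bar Y|^2-\frac1n\sum_i|X_i^\star-\bar Y|^2$. The vector $(X_i^\star)_i$ is the Euclidean projection of $(X_i)_i$ on a convex set that contains $(\bar Y,\dots,\bar Y)$. Therefore $\sum_i|X_i-\bar Y|^2\ge\sum_i|X_i^\star-\bar Y|^2+nD_n^2$, and
$$\E[v_n]-v\ge\E[D_n^2]-\frac2n\int|y|^2d\nu.$$
In case (2) of Corollary~\ref{cor_proj}, and for $n\ge d$, the bias is thus at least $c\int|x|^2d\mu-2\kappa$.
\end{remark}

\section{Recentred samples in the convex order}\label{sec_exact}

We now ask when $\tmu_n\lecx\tnu_n$, so that no projection is needed. This event depends on every point of the samples, including the most atypical ones.

\subsection{A general bound}

\begin{theorem}\label{thm_univ}
Let $\nu$ be log-concave, let $\tau\in(0,1]$, and let $\mu$ be any probability measure such that $\mu^{1+\tau}\lecx\nu$. For a universal constant $C$,
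$$\log n\ge\frac{Cd}\tau\log\frac2\tau\quad\Longrightarrow\quad\P(\tmu_n\lecx\tnu_n)\ge1-2n^{-\tau/96}.$$
Moreover, almost surely, $\tmu_n\lecx\tnu_n$ for all large $n$.
\end{theorem}

The dependence on $d$ and $\tau$ is optimal, see Section~\ref{sec_example}.

\begin{proof}
Set $t=\log n$, $\eps=\tau/6$ and $\alpha=\mu^{1+\tau}$. The density of $\nu$ is proportional to $e^{-V}$, where $V:\R^d\to[0,\infty]$ is convex, lower semicontinuous, and vanishes at some point $y_0$. For $u\in(0,1)$, we have $V(uy_0+(1-u)y)\le(1-u)V(y)$. With the convex order and a change of variables, this gives
$$\int e^{uV}d\alpha\le\int e^{uV}d\nu\le(1-u)^{-d}.$$
Let $A_n=\{V\le(1+\eps/2)t\}$. Taking $u=1-\eps/4$, we get for $C$ large
\begin{equation}\label{tailV}
n\,\alpha(A_n^c)\le(4/\eps)^dn^{-\eps/8}\le n^{-\tau/96}.
\end{equation}

Let $K_x$ be the law of $(1-\eps)x+\eps Y$ with $Y\sim\nu$. By convexity, $\alpha K\lecx\nu$. At the point $z=(1-\eps)x+\eps y$, the density of $K_x$ with respect to $\nu$ is $\eps^{-d}e^{V(z)-V(y)}\le\eps^{-d}e^{(1-\eps)V(x)}$. For $x\in A_n$, it follows that
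$$H(K_x|\nu)\le d\log(1/\eps)+(1-\eps/2)t\le(1-\eps/4)t.$$
Lemma~\ref{lem_flat} gives $\pi\in\Pi(\alpha,\nu)$ with $m_\pi=(1-\eps)^2\id$ and with density at most $6(t+1)n^{1-\eps/4}/\eps$ on $A_n\times\R^d$. Condition \eqref{nlarge} holds if $C$ is large. We apply Lemma~\ref{lem_sample} to the sample $(1+\tau)X_i$. Since $(1-\eps)^3(1+\tau)\ge1$, we obtain $\tmu_n\lecx\tnu_n$ whenever all the points $(1+\tau)X_i$ are in $A_n$, except on an event of probability at most $n^{-2}$. With \eqref{tailV}, this proves the first claim.

By \eqref{tailV} and the Borel--Cantelli lemma, almost surely $(1+\tau)X_i\in A_i$ for all large $i$, and only finitely many of the exceptional events occur. The sets $A_n$ increase to a set of full $\alpha$-measure. So for large $n$, the set $A_n$ contains $(1+\tau)X_i$ for all $i\le n$, and the second claim follows.
\end{proof}

\subsection{The threshold for Gaussian laws}

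Up to a linear map, a Gaussian pair is of the form $\mu=\mathcal N(0,\Sigma)$, $\nu=\gamma$. Let $a\in(0,1)$ be the largest eigenvalue of $\Sigma$, and set
$$\Lambda(\theta)=-\frac12\log\det(I_d-\theta\Sigma)=\log\int e^{\theta|x|^2/2}\mu(dx),\qquad T=\min_{1<\theta<1/a}\frac{\Lambda(\theta)}{\theta-1}.$$
Under any martingale coupling, $Y-X$ has covariance $I_d-\Sigma$. Since Gaussian laws maximize the differential entropy, $S(\mu,\nu)=\Lambda(1)$. The convexity of $\Lambda$ gives $\Lambda(\theta)\ge\theta\Lambda(1)$, so that $T>S(\mu,\nu)$.

\begin{theorem}\label{thm_gauss}
Let $\tau,\eps\in(0,1)$. There is $C=C(\tau,\eps)$ such that, whenever $a\le1-\tau$ and $n\ge(2d)^C$:
\begin{enumerate}
\item if $\log n\ge(1+\eps)T$, then $\P(\tmu_n\lecx\tnu_n)\ge1-\eps$;
\item if $\log n\le(1-\eps)T$, then with probability at least $1-\eps$ some atom of $\tmu_n$ lies outside the convex hull of the support of $\tnu_n$, so that $\P(\tmu_n\lecx\tnu_n)\le\eps$.
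\end{enumerate}
\end{theorem}

Thus, on the exponential scale, Gaussian samples become ordered as soon as their convex hulls are nested.

\begin{proof}
Constants may depend on $\tau$ and $\eps$. Let $t=\log n$ and let $\theta$ attain the minimum defining $T$. Testing the value $1+\tau/2$ gives $T\le4\tr\Sigma/\tau^2$. Since $\Lambda(\theta)\ge\tr\Sigma/2$, we deduce that
\begin{equation}\label{theta}
\theta-1\ge\tau^2/8,\qquad\theta/(\theta-1)\le9/\tau^2.
\end{equation}
Let $b=\Lambda(1)-\frac12\tr\Sigma\ge0$. The expansion $\Lambda(\theta)=\frac12\sum_{k\ge1}\theta^k\tr(\Sigma^k)/k$ and the inequality $\theta/(\theta-1)\ge1/(1-a)$ give
\begin{equation}\label{Tlower}
T\ge\frac{\tr\Sigma}{2(1-a)}+b.
\end{equation}

\emph{Proof of (1).} By \eqref{theta}, replacing $\Sigma$ by $(1-\eta)^{-2}\Sigma$ for a small $\eta$ multiplies $T$ by at most $(1-18\eta/\tau^2)^{-1}$. After decreasing $\tau$ and $\eps$, it is therefore enough to prove the following, with constants that may also depend on a fixed $\eta\in(0,1)$: if $T\le(1-\eps)t$, then $(\tmu_n)^{1-\eta}\lecx\tnu_n$ with probability at least $1-\eps$.

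Let $\omega=\eps\tau^2/20$ and $A=\{x:|x|^2/2\le(1-\omega)t\}$. By Markov's inequality and \eqref{theta},
$$n\mu(A^c)\le\exp\big(t+(\theta-1)T-\theta(1-\omega)t\big)\le n^{-(\theta-1)\eps+\theta\omega}\le n^{-\omega}.$$
We split $A$ into $A_1=\{x\in A:x\cdot(I_d-\Sigma)x\le\tr\Sigma+\tau\eps t\}$ and $A_2=A\setminus A_1$. We set $K_x=\mathcal N(x,I_d-\Sigma)$ on $A_1$ and $K_x=\mathcal N(x,I_d)$ on $A_2$. On $A_1$, \eqref{Tlower} gives $H(K_x|\gamma)=|x|^2/2+b\le T+\eps t/2$. On $A_2$, we have $H(K_x|\gamma)=|x|^2/2$. In both cases, $H(K_x|\gamma)\le(1-\omega)t$.

Let $\ell_x=\log(dK_x/d\gamma)$. We set $k(x,y)=0$ if $\ell_x(y)>(1-\omega/2)t$, or if $x\in A_2$ and $y\cdot\Sigma y>|x|^2-\tau\eps t/2$. Otherwise, we set $k(x,y)=e^{\ell_x(y)}$. Then $k\le n^{1-\omega/2}$. Since $\int\mathcal N(x,I_d-\Sigma)\mu(dx)=\gamma$,
$$\int_Ak(x,y)\mu(dx)\le1+\int e^{x\cdot y-y\cdot\Sigma y/2-\tau\eps t/4}\mu(dx)=1+n^{-\tau\eps/4}.$$

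It remains to bound the mass removed from $K_x$. Let $Y\sim K_x$. We have $\E[\ell_x(Y)]\le(1-\omega)t$ and, if $x\in A_2$,
$$\E[Y\cdot\Sigma Y]=x\cdot\Sigma x+\tr\Sigma<|x|^2-\tau\eps t.$$
Up to additive constants, both variables are of the form $v\cdot G+G\cdot QG$, where $G\sim\gamma$, $|v|^2\le8t$, $-I_d\preceq Q\preceq I_d$ and $\tr(Q^2)\le\tr\Sigma\le2t$. By the Gaussian tail bound and the Hanson--Wright inequality~\cite{RV}, the removed mass is at most $Cn^{-c}$. By the Cauchy--Schwarz inequality, $|\int y\,k(x,y)\gamma(dy)-x|^2\le C(t+d)n^{-c}$. As $n\ge(2d)^C$, Lemma~\ref{lem_sample} applies with parameter $\eta$ and $z_i=X_i$. The probability of failure is at most $n^{-\omega}+n^{-2}\le\eps$.

\emph{Proof of (2).} We may suppose that $\Sigma$ is diagonal, with entries $a_k$. Set $s_k=1/(1-\theta a_k)$ and $\psi(s)=s-1-\log s$. The optimality of $\theta$ gives $\Lambda'(\theta)=T$, and therefore
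$$\frac12\sum_ka_ks_k=T,\qquad\frac12\sum_k\psi(s_k)=\theta\Lambda'(\theta)-\Lambda(\theta)=T.$$
Now let $\omega=\eps\tau^2/100$, $u=(1-3\omega)t/T\le1-\eps$ and $v_k=1+u(s_k-1)$. Using $\tr\Sigma\ge\tau^2T/4$ and the convexity of $\psi$, we get
$$\frac12\sum_ka_kv_k=uT+\frac{1-u}2\tr\Sigma\ge(1+9\omega)t,\qquad\frac12\sum_k\psi(v_k)\le(1-3\omega)t.$$
Choose $L=L(\omega)>1$ such that $v-1\le(1+\omega)\psi(v)$ for $v>L$. Let $\beta$ be the product law whose $k$-th factor is $\mathcal N(0,a_kv_k)$ if $v_k\le L$, and $\mathcal N(\sqrt{a_k(v_k-1)},a_k)$ otherwise. Under $\beta$, the mean of $|x|^2/2$ is at least $(1+9\omega)t$, and the mean of $\log(d\beta/d\mu)$ is at most $(1-2\omega)t$. Computing coordinate by coordinate, one sees that the variance of each of these two variables is at most $C$ times its mean. For large $t$, Chebyshev's inequality shows that with $\beta$-probability at least $1/2$, both $|x|^2\ge2(1+\omega)t$ and $d\beta/d\mu\le n^{1-\omega}$. Hence
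$$\mu\big(|x|^2\ge2(1+\omega)t\big)\ge n^{\omega-1}/2.$$

With probability at least $1-\exp(-n^\omega/2)$, some $X_i$ thus satisfies $|X_i|\ge\sqrt{2(1+\omega)t}$. Take the first such index and set $e=X_i/|X_i|$. This vector is independent of the $Y_j$. Outside an event of probability at most $t^{-1/2}+2d/n$, we have $\max_je\cdot Y_j\le\sqrt{2t}$ and $|\bar X|,|\bar Y|\le1$. For large $t$, it follows that $e\cdot(X_i-\bar X)>\max_je\cdot(Y_j-\bar Y)$.
\end{proof}

\subsection{An explicit example}\label{sec_example}

Let $\mu=\mathcal N(0,aI_d)$ and $\nu=\gamma$. If $I(X;Y)\le r$, Shannon's lower bound gives $\E|Y-\E[Y|X]|^2\ge de^{-2r/d}$, that is $\E|\E[Y|X]|^2\le d(1-e^{-2r/d})$. The triangle inequality and the choice of a Gaussian coupling then give
$$D(\log n)=\sqrt d\,\Big(\sqrt a-\sqrt{1-n^{-2/d}}\Big)^+.$$
Moreover, $S=\frac d2\log\frac1{1-a}$ and $T\ge\frac a{1-a}S$. Taking $a=(1+\tau)^{-2}$ and $d$ large shows that the condition in Theorem~\ref{thm_univ} is optimal up to the value of $C$.

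The one-dimensional experiments of~\cite{ACJ} use the variances $1$ and $1.1$. With $d$ independent copies of this pair, we have $a=1/1.1$. As $d\to\infty$, the projection stops distorting the first marginal at $n\approx11^{d/2}$, but it only becomes unnecessary at $n\approx e^{25d}$.

\subsection{Further directions}

Theorems~\ref{thm_proj} and~\ref{thm_univ} hold for every log-concave $\nu$. We do not know whether \eqref{Ak} can be removed from Theorem~\ref{thm_main}; this would require a substitute for Proposition~\ref{prop_corr}. It would also be interesting to identify, for a general payoff, the value of the linear program solved after projection when $n$ lies between the two thresholds.

\appendix
\section{Technical lemmas}

The next lemma adds an information constraint to an inequality of Zadik~\cite{Za}, and its proof adapts his area identity. An estimate of the same quantity $w$ by a rate-distortion integral is due to Liu~\cite{LiuJ}.

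\begin{lemma}\label{lem_area}
Let $\xi$ be a square integrable random vector, let $G\sim\gamma$ be independent of $\xi$, and set $Z_s=s\xi+G$ and $e(s)=\E|\xi-\E[\xi|Z_s]|^2$. If $I(\xi;Z_{s_0})\le r$, then
$$\frac12\int_0^{s_0}e(s)\,ds\le w:=\sup\{\E[\xi\cdot G']:\ G'\sim\gamma,\ I(\xi;G')\le r\}.$$
\end{lemma}

\begin{proof}
Let $F(s)$ be the supremum of $\E[\xi'\cdot Z_s]-s\E|\xi|^2$ over the couplings $(\xi',Z_s)$ in which $\xi'$ has the law of $\xi$ and $I(\xi';Z_s)\le r$. Then $F(0)=w$, and the choice $\xi'=\xi$ gives $F(s_0)\ge0$.

Let $s'<s$ and let $\xi'$ be admissible for $F(s)$. We may take $\xi'$ conditionally independent of $(\xi,G)$ given $Z_s$. Then $I(\xi';Z_{s'})\le I(\xi';Z_s)\le r$ and $\E|\xi-\xi'|^2\ge e(s)$. Therefore
$$F(s')\ge\E[\xi'\cdot Z_{s'}]-s'\E|\xi|^2=\E[\xi'\cdot Z_s]-s\E|\xi|^2+\frac{s-s'}2\,\E|\xi-\xi'|^2,$$
and so $F(s')\ge F(s)+(s-s')e(s)/2$. We sum this inequality over a partition of $[0,s_0]$. Since $e$ is bounded and nonincreasing, the Riemann sums converge as the mesh tends to zero.
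\end{proof}

The following comparison is a standard consequence of stochastic localization. We recall the argument.

\begin{lemma}\label{lem_cond}
If $\nu(dy)=e^{-V(y)}dy$ is centred and $\kappa^{-1}I_d\preceq\nabla^2V\preceq I_d$, then $\nu$ satisfies \eqref{Ak}.
\end{lemma}

\begin{proof}
The transport inequality is proved in~\cite{OV}. Eldan's stochastic localization~\cite{El} provides a Brownian martingale $M_t=\int_0^tA_u\,dB_u$ with $M_\infty\sim\nu$. Here $A_t$ is the covariance matrix of a random probability measure with density proportional to $\exp(-V(y)-t|y|^2/2+\theta_t\cdot y)$. The Cram\'er--Rao inequality gives $A_t\succeq(1+t)^{-1}I_d$. For $\phi$ convex and Lipschitz, the function $u(t,y)=\int\phi(y+(1+t)^{-1/2}z)\gamma(dz)$ is convex in $y$. By It\^o's formula, the drift of $u(t,M_t)$ is $\frac12\tr\big(\nabla^2u\,(A_t^2-(1+t)^{-2}I_d)\big)\ge0$. Hence $\int\phi\,d\gamma=u(0,0)\le\int\phi\,d\nu$.
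\end{proof}

\end{document}
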